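\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\ex}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The most noise stable sets in Poisson space and in the biased cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borell's theorem says that half-spaces are the most noise stable subsets of Gaussian space. Sparse random structures are modelled instead by Poisson processes, where the Gaussian bound fails.

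We solve the noise stability problem in Poisson space, for every measure and every correlation $\rho\in[0,1]$. An event of probability $a\ge 1/2$ has noise stability at most $a^{2-\rho}$, with equality for the event that a given region contains no point. It follows that on the $p$-biased cube every OR function of mean at most $1/2$ is exactly the most stable function of its mean. We also obtain a sharp substitute for Majority is Stablest for symmetric functions over arbitrary alphabets, and determine asymptotically the largest sum of squared $t$-degrees in a dense $k$-uniform hypergraph, for all $t$, when $1\ll k\ll n$. The proof uses the recent solution of the case $t=1$.
\end{abstract}

\maketitle

\section{Introduction}

Which events of a given probability are most likely to survive a random perturbation of the input? In Gaussian space Borell \cite{Bor} showed that the answer is half-spaces. Mossel, O'Donnell and Oleszkiewicz \cite{MOO} transferred this to functions with small influences on a product space, obtaining the Majority is Stablest theorem. On the discrete cube exact answers are known only for a few special measures (see \cite{YT}).

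The error term in \cite{MOO} depends on the smallest atom of the underlying space. This is unavoidable: on the $p$-biased cube with $p$ small, a balanced OR function has small influences and is more stable than majority. The natural limit of this regime is a Poisson process, so one would like a Poisson analogue of Borell's theorem. To our knowledge the sharp bound was available only in the following cases.
\begin{itemize}
\item \emph{One measure:} on the $p$-biased cube, dictators are optimal among functions of mean $p$, by the maximal correlation bound of Witsenhausen \cite{Wit}.
\item \emph{Special correlations:} in Poisson space, the case $\rho=1/2$ follows from the theorem of Ahlswede and Katona \cite{AK} on squared degrees in graphs, and the case $\rho=1/k$ follows from its recent extension to $k$-uniform hypergraphs \cite{Deg}.
\end{itemize}

\subsection*{Main result}
We determine the maximum noise stability in Poisson space for all measures and all $\rho\in[0,1]$. It is
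\[
V_\rho(a)=\begin{cases} a^{2-\rho} & \text{if } a\ge 1/2,\\ 2a-1+(1-a)^{2-\rho} & \text{if } a\le 1/2.\end{cases}
\]
The two lines correspond to each other under complementation.

\subsection{Noise stability in Poisson space}

\begin{defn}
Let $\xi$ be a Poisson process with $\sigma$-finite intensity measure $\nu$. Form $\xi'$ by keeping each point of $\xi$ independently with probability $\rho$ and adding an independent Poisson process of intensity $(1-\rho)\nu$. We write $\T_\rho f(\xi)=\E[f(\xi')\mid\xi]$ and $\Stab_\rho(f)=\E[f(\xi)f(\xi')]$. A \emph{void event} is the event that $\xi$ has no point in some fixed set.
\end{defn}

A void event of probability $a$ has noise stability $a^{2-\rho}$, so the following bound is sharp for all $a$ and $\rho$.

\begin{thm}\label{thm:main}
For every $\rho\in[0,1]$ and every measurable $[0,1]$-valued function $f$ of a Poisson process, $\Stab_\rho(f)\le V_\rho(\E f)$.
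\end{thm}

For $\pm1$-valued functions of mean zero the bound reads $2^\rho-1$, whereas Borell's bound is $\frac2\pi\arcsin\rho$. The slopes at $\rho=0$ are $0.693\ldots$ and $0.636\ldots$, and a balanced event of the form `at most one point in $B$' has slope about $0.66$. Thus at small correlation the extremal sets have close competitors of quite different shapes.

\subsection{The biased cube}
On $(\{0,1\}^n,\mu_p)$, and on other product spaces, $\Stab_\rho$ refers to the usual noise, which resamples each coordinate with probability $1-\rho$. Let $\OR_m=x_1\vee\dots\vee x_m$. The next result needs no assumption on influences and has no error term.

\begin{thm}\label{thm:cube}
Let $p,\rho\in(0,1)$ and define $\tilde\rho$ by $(1-p)^{1-\tilde\rho}=1-(1-\rho)p$. Every $f\colon\{0,1\}^n\to[0,1]$ satisfies $\Stab_\rho(f)\le V_{\tilde\rho}(\mu_p(f))$.

In particular, if $\mu_p(f)=\mu_p(\OR_m)\le1/2$ then $\Stab_\rho(f)\le\Stab_\rho(\OR_m)$. Equality holds only if $f$ is the OR of $m$ variables or, when the mean is $1/2$, the negation of one.
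\end{thm}

\subsection{Large alphabets}
The influences of a bounded symmetric function of $k$ variables tend to zero after any fixed amount of noise. Over a fixed alphabet its stability is therefore governed by Majority is Stablest. When the alphabet is unrestricted the answer changes.

\begin{thm}\label{thm:sym}
Let $\Omega$ be any probability space, let $k\ge2$, and let $F\colon\Omega^k\to[0,1]$ be symmetric. Then $\Stab_\rho(F)\le V_\rho(\E F)+O(\sqrt{(\log k)/k})$ for all $\rho\in[0,1]$, with an absolute implied constant.
\end{thm}

The main term is attained by sets $C^k$ with $C\subset\Omega=[0,1]$, and by their complements.

\subsection{Degrees in hypergraphs}
For $\mathcal A\subset\binom{[n]}{k}$, let $d(T)$ be the number of members containing $T$. How large can $\sum_{|T|=t}d(T)^2$ be, given $|\mathcal A|$? Ahlswede and Katona \cite{AK} answered this for graphs. The case $t=1$, which is closely related to minimising the number of disjoint pairs \cite{BL}, was settled in \cite{Deg}. The case $t=k-1$ is the Kleitman--West problem; see Harper \cite{Har} and Zeng \cite{Zen}.

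For fixed $k$ and general $t$, the sum counts ordered pairs of members sharing at least $t$ points, up to $O(n^{2k-t-1})$. Das, Gan and Sudakov \cite{DGS} maximised the number of such pairs for families of the size of boundedly many $t$-stars. We treat dense families and all $t$, asymptotically in $k$.

\begin{thm}\label{thm:hyp}
Let $1\le t\le k\le n$ with $k\ge 2$, and let $\mathcal A\subset\binom{[n]}k$ have size $a\binom nk$. Then, with an absolute implied constant,
\[
\sum_{|T|=t}d(T)^2\le\Big(V_{t/k}(a)+O\Big(\frac kn+\sqrt{\frac{\log k}{k}}\Big)\Big)\binom nt\binom{n-t}{k-t}^2 .
\]
\end{thm}

The main term is attained by cliques when $a\ge1/2$ and by unions of stars when $a\le1/2$.

\subsection{The method}
We interpolate between $\rho=0$, where \cite{Deg} gives the sharp derivative, and $\rho=1/2$. The interpolation error involves only the Fourier levels $d\ge3$, on which a void event has little weight. Hence a counterexample must be nearly extremal at $\rho=1/2$, say with deficit $\Delta$. We show that it is then within $L^1$ distance $40\Delta$ of a void event or its complement. This in turn makes the interpolation error smaller than $\Delta$, unless $\Delta=0$. The values of the constants matter in this argument, so we keep them explicit. All the numerical checks are evaluations of elementary functions.

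The paper is arranged as follows. Section \ref{sec:not} fixes notation and states the input from \cite{Deg}. Section \ref{sec:AK} proves a linear stability estimate for the Ahlswede--Katona inequality, and Section \ref{sec:void} converts it into closeness to a void event. Sections \ref{sec:low} and \ref{sec:high} treat $\rho\le1/2$ and $\rho>1/2$. We deduce the four theorems above in Section \ref{sec:app} and finish with some open problems.

\section{Notations}\label{sec:not}

Until Section \ref{sec:app} we work on $\N^m$, where $\N=\{0,1,\dots\}$, with independent Poisson coordinates of means $\nu_1,\dots,\nu_m>0$. We call this the space of intensity $\nu$. Throughout, $c=2^{-1/2}$.

We recall some standard facts (see \cite{LP}). The Charlier polynomials give an orthogonal decomposition $L^2=\bigoplus_d H_d$ by degree. We write $f=\sum_d f^{=d}$ and $W_d(f)=\|f^{=d}\|_2^2$. Then $\T_\rho f=\sum_d\rho^df^{=d}$. If $x,y$ are independent of intensities $\rho\nu$ and $(1-\rho)\nu$, then
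\begin{equation}\label{eq:stab}
\Stab_\rho(f)=\sum_d\rho^dW_d(f)=\E_x\big[(\E_yf(x+y))^2\big].
\end{equation}
With $\mathrm D_jf(x)=f(x+e_j)-f(x)$ we have $W_1(f)=\sum_j\nu_j(\E\,\mathrm D_jf)^2$.

The operators $\partial_j=\sqrt{\nu_j}\,\mathrm D_j$ satisfy $\partial_i\partial_j^*-\partial_j^*\partial_i=\delta_{ij}$, and $\sum_j\partial_j^*\partial_j$ acts on $H_d$ as multiplication by $d$. For $\phi\in\R^m$, the \emph{exponential function} $\ex_\phi$ is the positive multiple of $\prod_j\phi_j^{x_j}$ of norm one (with $0^0=1$). Put $\alpha_j=\sqrt{\nu_j}(\phi_j-1)$. The unitary Weyl operator $\exp\sum_j\alpha_j(\partial_j^*-\partial_j)$ sends $1$ to $\ex_\phi$ and conjugates $\partial_j$ to $\partial_j-\alpha_j$ (see \cite{Par}). Let $H_d(\phi)$ be the image of $H_d$ under this operator. We use the following consequences.
\begin{itemize}
\item[(E1)] If $v$ has components $v_d\in H_d(\phi)$, then $\sum_j\|(\partial_j-\alpha_j)v\|_2^2=\sum_d d\|v_d\|_2^2$ and $\sum_j\ip{\ex_\phi}{(\partial_j-\alpha_j)v}^2=\|v_1\|_2^2$.
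\item[(E2)] The derivatives of $\ex_\phi$ with respect to $\phi_1,\dots,\phi_m$ span $H_1(\phi)$.
\item[(E3)] If $t=\sum_j\nu_j(\phi_j-\psi_j)^2$, then $\ip{\ex_\phi}{\ex_\psi}=e^{-t/2}$, and the component of $\ex_\psi$ in $H_d(\phi)$ has squared norm $e^{-t}t^d/d!$.
\end{itemize}

A \emph{void indicator} is a function $h=\one_{N=0}$, where $N=\sum_{j\in B}x_j$ for some $B\subset[m]$. Writing $\lambda=\E N$ and $q=\E h=e^{-\lambda}$, we have
\begin{equation}\label{eq:void}
\T_\sigma h=qe^{\lambda\sigma}(1-\sigma)^N\quad\text{and}\quad W_d(h)=q^2\lambda^d/d!.
\end{equation}

Our one substantial input is the main theorem of \cite{Deg}. It shows that the sum of squared vertex degrees of a $k$-uniform hypergraph is maximised by a clique with one partly joined extra vertex, or by the complement of such a hypergraph. We need only the leading term.

\begin{thm}[\cite{Deg}]\label{thm:input}
Fix $k$. A $k$-uniform hypergraph on $n$ vertices with $a\binom nk$ edges has $\sum_vd(v)^2\le(a^2+\max_{b\in\{a,1-a\}}b^2(b^{-1/k}-1)+o(1))\,n\binom{n-1}{k-1}^2$ as $n\to\infty$.
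\end{thm}

\begin{lem}\label{lem:one}
Every $f\colon\N^m\to[0,1]$ satisfies $W_1(f)\le\frac14\log2+0.194\,|\E f-\frac12|$.
\end{lem}

\begin{proof}
Let $a=\E f$. Give $n$ vertices independent labels of intensity $\nu/k$, and make each $k$-set an edge independently, with probability the value of $f$ at the sum of its labels. Letting $n\to\infty$ in Theorem \ref{thm:input} and using \eqref{eq:stab}, we get
\[
W_1(f)/k\le\Stab_{1/k}(f)-a^2\le\max_{b\in\{a,1-a\}}b^2(b^{-1/k}-1).
\]
Letting $k\to\infty$ gives $W_1(f)\le\max_b b^2\log(1/b)$. This function of $b$ is increasing on $[0,\frac12]$ and concave on $[\frac12,1]$, with slope $\log2-\frac12<0.194$ at $\frac12$.
\end{proof}

All our results will follow from the next statement.

\begin{thm}\label{thm:bal}
Let $\rho\in(0,1)$ and $f\colon\N^m\to[0,1]$, with $\E f=\frac12$ and $\Stab_\rho(f)\ge2^{\rho-2}$. Then $f$ or $1-f$ is a void indicator.
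\end{thm}

Theorem \ref{thm:bal} for a given $\rho$ implies that
\begin{equation}\label{eq:all}
\Stab_\rho(f)\le V_\rho(\E f)\quad\text{for all }m,\ \nu\text{ and }f\colon\N^m\to[0,1].
\end{equation}
Indeed, by complementation we may assume $a=\E f\ge\frac12$. If $a>\frac12$, multiply $f$ by $\one_{x_{m+1}=0}$, where $\nu_{m+1}=\log(2a)$. The product has mean $\frac12$ and stability $(2a)^{\rho-2}\Stab_\rho(f)$.

For $f$ of mean $\frac12$ and $d\ge1$ we put $\pi_d=(\log2)^d/(4\,d!)$ and $\delta_d=\pi_d-W_d(f)$. Then
\begin{equation}\label{eq:delta}
\sum_{d\ge1}\sigma^d\delta_d=2^{\sigma-2}-\Stab_\sigma(f).
\end{equation}
The \emph{deficit} $\Delta$ of $f$ is the value of \eqref{eq:delta} at $\sigma=\frac12$. These quantities are the same for $f$ and $1-f$.

\section{Stability for the Ahlswede--Katona inequality}\label{sec:AK}

In this section a \emph{kernel} is a symmetric function $G\colon\Omega^2\to[0,1]$ of mean $\frac12$, where $\Omega$ is a probability space. Its degree function is $g(x)=\E_yG(x,y)$, its deficit is $\Delta=c^3-\E g^2$, and $\|G\|$ is its norm as an operator on $L^2(\Omega)$. The kernel $1-G$ has the same deficit. The inequality $\Delta\ge0$ is the limiting form of the theorem of \cite{AK} at density $\frac12$; we reprove it along the way.

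\begin{prop}\label{prop:AK}
Every kernel $G$ on a countable space $\Omega$ has $\Delta\ge0$. If $\Delta\le0.0027$, then the following hold after possibly replacing $G$ by $1-G$.
\begin{enumerate}
\item There is $U\subset\Omega\times[0,1]$ of measure $u$, with $g\ge1-c$ on $U$, such that
\[0.038\,(c-u)_++0.24\int_U(g-c)_+\le0.95\,\Delta.\]
\item If $\Delta\le0.0019$ then $\|G\|^2\ge\frac12-5.2\,\Delta$.
\end{enumerate}
\end{prop}

We first expand the deficit around a nearby clique, and then show by a continuity argument that such a clique exists. Both steps use the following observation.

\begin{lem}\label{lem:edge}
Let $L\colon S\times S'\to[0,1]$ have integral $X$ and marginals $\alpha,\beta$. Let $\vartheta,\vartheta'>0$ and suppose $\vartheta\alpha\le\ell$ and $\vartheta'\beta\le\ell$. Then $\vartheta\int\alpha^2+\vartheta'\int\beta^2\le\ell X+\vartheta\vartheta'X^2/\ell$.
\end{lem}

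\begin{proof}
The left side is $\iint L(x,y)(\vartheta\alpha(x)+\vartheta'\beta(y))$. Use $z+z'\le\ell+zz'/\ell$ for $z,z'\in[0,\ell]$, and then $L\le1$ in the second term.
\end{proof}

Let $\eta=\eta(G)$ be the minimum of $\frac12+\iint(1-2G(x,y))\varphi(x)\varphi(y)$ over $\varphi\colon\Omega\to[0,1]$. It is attained by weak compactness, and it is $1$-Lipschitz in $G$ for the $L^1$ norm. Given a minimiser $\varphi$, we pass to $\Omega\times[0,1]$ and put $U=\{(x,z):z<\varphi(x)\}$, so that $\eta=\|G-\one_{U\times U}\|_1$. Let $u$ be the measure of $U$, and let
\[
\alpha(x)=\int_UG(x,\cdot),\qquad\beta(x)=\int_{U^c}G(x,\cdot).
\]
Varying $\varphi$ shows that, almost everywhere, $\alpha\ge u/2$ on $U$ and $\alpha\le u/2$ on $U^c$. Define
\[
M=\int_U(u-\alpha),\quad X=\int_U\beta=\int_{U^c}\alpha,\quad O=\int_{U^c}\beta,\quad Z=\int_U(u-\alpha)^2+\int_{U^c}\alpha^2,
\]
and $P=2X+O$. Then $\eta=M+P$ and $u^2=\frac12+M-P$.

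\begin{lem}\label{lem:local}
If $\eta\le\frac18$ then $\Delta\ge\eta(0.176-1.03\eta)$. If $\eta\le0.012$ then $\Delta\ge0.193(\frac12-\|G\|^2)$.
\end{lem}

\begin{proof}
We have
\[
\E g^2=u^3+2u(X-M)+\int_U(\alpha+\beta-u)^2+\int_{U^c}(\alpha+\beta)^2
\]
and $c^3=u^3+\frac32u(P-M)+(c-u)^2(c+\frac u2)$. As $u^2\le\frac58$, the last term is at least $0.49(P-M)^2$. Therefore
\[
\Delta\ge\tfrac u2(M+2X+3O)+0.49(P-M)^2-Z-\int_U\beta^2-\int_{U^c}(2\alpha+\beta)\beta.
\]
Fix $\vartheta\in(0,1]$ and let $\ell=\max(\vartheta u/2,1-u)$. Lemma \ref{lem:edge}, applied to $1-G$ on $U\times U$ and to $G$ on $U\times U^c$, gives
\[
\vartheta Z+\int_U\beta^2\le\frac{\ell M}2+\frac{\vartheta^2M^2}{2\ell}+\ell X+\frac{\vartheta X^2}{\ell}.
\]
On $U^c$ the function $w=\alpha+\beta/2$ is at most $\frac12$, so $w(x)+w(y)\le\frac34+w(x)w(y)$. Hence
\[
\int_{U^c}(2\alpha+\beta)\beta=\iint_{U^c\times U^c}G(x,y)(w(x)+w(y))\le\tfrac34O+\tfrac14P^2.
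\]
Since $X\le P/2$ and $\frac32(u-\frac12)\ge\frac12(u-\ell)$, these estimates combine to give
\begin{equation}\label{eq:local}
\Delta+(1-\vartheta)Z\ge\frac{u-\ell}2\,\eta-\frac{\vartheta^2}{2\ell}M^2-\Big(\frac{\vartheta}{4\ell}+\frac14\Big)P^2+0.49(P-M)^2.
\end{equation}

First take $\vartheta=1$, so $\ell\ge\frac13$. As $1.5M^2+P^2-0.49(P-M)^2\le\eta(1.01M+0.51P)$, we get
\[
\Delta\ge\eta\big(\min(\tfrac u4,u-\tfrac12)-1.01M-0.51P\big).
\]
The bracket is a concave function of $(M,P)$. It is at least $0.176-1.03(M+P)$ at the points $(0,0)$, $(\frac18,0)$ and $(0,\frac18)$, and so on the triangle that they span. This proves the first claim.

Now suppose $\eta\le0.012$ and take $\vartheta=\frac34$. Then $0.698\le u\le0.716$ and $\ell=1-u\ge0.284$. The quadratic terms in \eqref{eq:local} are at least
$-M^2-0.92P^2+0.49(P-M)^2\ge-\eta(0.55M+0.43P)$. Checking three vertices as before,
\[
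\Delta+Z/4\ge\eta\,(u-\tfrac12-0.55M-0.43P)\ge0.193\,\eta .
\]
Thus $\Delta\ge0.193(\eta-Z/u)$. Finally, testing $G$ on $\one_U$ gives $\|G\|^2\ge\frac1u\int\alpha^2=u^2-2M+Z/u=\frac12-\eta+Z/u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:AK}]
Identify $\Omega\times[0,1]$ with $[0,1]$ so that $g$ is non-increasing. Order the pairs $(x,y)$ by decreasing $g(x)+g(y)$, breaking ties by increasing $x+y$. Let $G_1$ be the indicator of the initial segment of measure $\frac12$, which is a symmetric down-set. Its degree function satisfies $\E[g_1g]\ge\E g^2$. By Cauchy--Schwarz, each kernel $G_s=(1-s)G+sG_1$ with $s\in[0,1]$ has deficit at most $\Delta$.

Let $z=\sup\{x:G_1(x,x)=1\}$. Complementing both kernels and reversing $[0,1]$ if necessary, we may assume $\frac12\le z\le c$. Now $G_1$ equals $1$ on $[0,z)^2$ and $0$ on $(z,1]^2$, and it has integral $X_1=(\frac12-z^2)/2$ over $[0,z]\times[z,1]$. Lemma \ref{lem:edge} with $\ell=z$ gives
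\[
\E g_1^2\le z^3+3zX_1+\frac{X_1^2}z=\frac z2-\frac{z^3}4+\frac1{16z}.
\]
The right side has derivative $(1-2z^2)(6z^2-1)/(16z^2)\ge0$ and equals $c^3$ at $z=c$. Hence $\Delta\ge0$.

Suppose $\Delta\le0.0027$. At $z^2=\frac38$ the right side above is less than $c^3-0.0027$, so $z^2>\frac38$ and $\eta(G_1)<\frac18$. By Lemma \ref{lem:local}, no kernel of deficit at most $0.0027$ has $\eta\in[0.0175,\frac18]$. As $\eta(G_s)$ is continuous in $s$, we conclude that $\eta=\eta(G)<0.0175$, and so $\Delta\ge0.157\eta$. If $\Delta\le0.0019$, the same lemma gives $\eta<0.012$, and (2) follows.

For (1), note that $0.694<u<0.72$, and that $1-c<u/2\le g\le u+\beta$ on $U$. If $u\le c$, then $c-u\le0.72P$ and $\int_U(g-c)_+\le X\le P/2$. If $u>c$, then $\int_U(g-c)_+\le X+u(u-c)\le0.51\eta$. In both cases the left side of (1) is at most $0.148\eta\le0.95\Delta$.
\end{proof}

\section{Functions of small deficit are close to void events}\label{sec:void}

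Let $f\colon\N^m\to[0,1]$ have mean $\frac12$. We associate to it the kernel $G(x,y)=f(x+y)$ on the space of intensity $\nu/2$. By \eqref{eq:stab}, $f$ and $G$ have the same deficit, so $\Delta\ge0$. The aim of this section is the following estimate.

\begin{prop}\label{prop:void}
Suppose $\Delta\le0.001896$. After possibly replacing $f$ by $1-f$, there is a void indicator $h$ whose mean $q$ satisfies $1/1.15\le2q\le1.15$, and such that
\[
\E|f-h|\le39.6\min(1,2q)\,\Delta.
\]
If $\Delta\le0.00092$, the same $h$ satisfies this with $32$ in place of $39.6$.
\end{prop}

We complement as in Proposition \ref{prop:AK}, and write $\kappa=\|G\|$ and $\kappa^2=(1-\eps)/2$. Then $0\le\eps\le10.4\Delta\le0.0198$, so $G$ is nearly of rank one. We first deduce that $f$ is close to a multiple of an exponential function. This is a robust form of the fact that only coherent states leave a beam splitter unentangled \cite{AFLP}, and is similar in spirit to the product test of Harrow and Montanaro \cite{HM}.

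\begin{lem}\label{lem:coh}
There is $\phi\in\R^m$ with $\ip f{\ex_\phi}\ge\sqrt{(1-2.19\eps)/2}$.
\end{lem}

\begin{proof}
We work at intensity $\nu/2$. As $G\ge0$, there is a unit eigenfunction $v$ with eigenvalue $\kappa$, and $v=Gv/\kappa$ is bounded. Write $G=\kappa\,v\otimes v+R$. Then $Rv=0$ and $\|R\|_{\mathrm{HS}}^2\le\frac12-\kappa^2=\eps/2$.

Choose $\phi$ so that $\alpha_j=\ip v{\partial_jv}$ for all $j$. Put $\nabla_j=\partial_j-\alpha_j$ and $\mathcal E=\sum_j\|\nabla_jv\|_2^2$. Since $G(x,y)$ depends only on $x+y$, we have $\partial_jGv=G\partial_j^*v$. As $\nabla_j^*v$ is orthogonal to $v$, this gives
\[
\kappa\nabla_jv=G\nabla_j^*v=R\nabla_j^*v.
\]
The vectors $\nabla_j^*v$ have Gram matrix $\delta_{ij}+\ip{\nabla_iv}{\nabla_jv}$, whose norm is at most $1+\mathcal E$. Thus $\kappa^2\mathcal E\le(1+\mathcal E)\|R\|_{\mathrm{HS}}^2$, and so $\mathcal E\le\eps/(1-2\eps)$.

Let $v_d$ be the component of $v$ in $H_d(\phi)$, and let $z=1-\|v_0\|_2^2$. By (E1) we have $z\le\mathcal E$ and $2z-\|v_1\|_2^2\le\mathcal E$. From $\ip v{\nabla_jv}=0$ we get $\ip{v_0}{\nabla_jv}=-\ip{v-v_0}{\nabla_jv}$. Squaring and summing over $j$ gives $(1-z)\|v_1\|_2^2\le z\mathcal E$. It follows that
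\[
z\le\frac{\mathcal E}{2-\mathcal E/(1-\mathcal E)}\le0.527\,\eps.
\]
Now $\ex_\phi(x)\ex_\phi(y)$ is the exponential function for intensity $\nu$, evaluated at $x+y$. Its inner product with $f$ is therefore
\[
\ip{\ex_\phi}{G\ex_\phi}\ge\kappa(1-z)-\|R\|z\ge c\big(\sqrt{1-\eps}\,(1-z)-\sqrt\eps\,z\big).
\]
The last bracket is positive, and its square is at least $1-\eps-2z(1-\eps+\sqrt\eps)\ge1-2.19\eps$.
\end{proof}

It remains to round the exponential function to a void indicator.

\begin{proof}[Proof of Proposition \ref{prop:void}]
Choose $\phi$ to maximise $\ip f{\ex_\phi}$. The maximum exists since $\ex_\phi\to0$ weakly as $\phi\to\infty$, by (E3). As $f\ge0$, we may take all $\phi_j\ge0$. Let $\Phi=\ip f{\ex_\phi}\ex_\phi$, and write $\|\Phi\|_2^2=(1-s)/2$ and $s'=s/(1-s)$. By Lemma \ref{lem:coh},
\[
0\le s\le22.8\,\Delta\le0.0433.
\]
We have $\|f-\Phi\|_2^2\le s/2$, and $f-\Phi$ is orthogonal to $H_0(\phi)\oplus H_1(\phi)$ by (E2). Also $\Phi$ is nearly Boolean:
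\begin{equation}\label{eq:bool}
\E\min(\Phi,|1-\Phi|)^2\le\E\big[f(1-\Phi)^2+(1-f)\Phi^2\big]=s/2.
\end{equation}

Let $Q$ be the probability measure with density $\ex_\phi^2$. It is Poisson with intensities $\nu_j\phi_j^2$. Put $J(w)=\min(w,2)-1$, so that \eqref{eq:bool} says $\E_QJ(1/\Phi)^2\le s'$. The function $\bar J(w)=\E_QJ(w/\Phi)$ is non-decreasing and concave, and
\[
\bar J(2)-\bar J(1)=1-\E_Q|J(1/\Phi)|\ge1-\sqrt{s'}.
\]
Hence $|\bar J(w)-\bar J(1)|\ge(1-\sqrt{s'})\min(1,|w-1|)$ for all $w>0$. The level one weight of $J(1/\Phi)$ under $Q$ is $\sum_{\phi_j>0}\nu_j\phi_j^2(\bar J(1/\phi_j)-\bar J(1))^2$, and this is at most $s'$. We deduce that
\[
\sum_j\nu_j\min(\phi_j,|1-\phi_j|)^2\le t:=s'/(1-\sqrt{s'})^2.
\]

Let $h$ be the void indicator of $B=\{j:\phi_j<\frac12\}$, and let $q$ be its mean. Then $h=\sqrt q\,\ex_\psi$, where $\psi$ is the indicator of the complement of $B$. By (E3) and the orthogonality noted above,
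\[
I:=\ip fh\ge\sqrt q\,e^{-t/2}\big(\|\Phi\|_2-\|f-\Phi\|_2\sqrt{e^t-1-t}\big).
\]
Therefore
\[
\frac q{2I^2}\le\frac{e^t(1+s')}{\big(1-\sqrt{s'(e^t-1-t)}\big)^2}=:1+\Xi(s).
\]
Each of $e^t$, $1+s'$ and $(1-\sqrt{s'(e^t-1-t)})^{-1}$ has the form $1+s\,a(s)$ with $a$ positive and increasing, so $\Xi(s)/s$ is increasing. Direct evaluation gives $\Xi(0.0433)<0.15<3.47\cdot0.0433$ and $\Xi(0.021)<2.79\cdot0.021$.

As $I\le\min(q,\frac12)$, both $2q$ and $1/(2q)$ are at most $q/(2I^2)\le1.15$. Finally,
\[
\frac q{2I^2}=\Big(1+\frac{q-I}I\Big)\Big(1+\frac{1/2-I}I\Big)\ge1+\frac{\E|f-h|}I .
\]
So $\E|f-h|\le\frac12\min(1,2q)\,\Xi(s)$, and both bounds follow from $s\le22.8\Delta$.
\end{proof}

\section{Correlation at most one half}\label{sec:low}

In this section we prove Theorem \ref{thm:bal} for $\rho\le\frac12$. By Proposition \ref{prop:void} it suffices to show that $\Delta=0$. This is immediate for $\rho=\frac12$, so let $\rho<\frac12$. Put
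\[
A=\frac1{4\rho}-\frac12>0,\qquad\gamma_d=2^{-d}-\frac{\rho^d}{4\rho^2}+A\one_{d=1}\quad(d\ge1).
\]
Then $\gamma_1=\gamma_2=0$ and $0\le\gamma_d\le2^{-d}$. Let $\Gamma$ be the positive semidefinite operator $v\mapsto\sum_{d\ge3}\gamma_dv^{=d}$, and let
\[
K(z)=\sum_{d\ge3}\gamma_d\,z^2\frac{\log(1/z)^d}{d!}.
\]
By \eqref{eq:delta} our hypothesis is that $\sum_d\rho^d\delta_d\le0$. Hence
\begin{equation}\label{eq:interp}
\Delta\le\sum_d\gamma_d\delta_d-A\delta_1=K(\tfrac12)-\ip f{\Gamma f}-A\delta_1.
\end{equation}
Lemma \ref{lem:one} gives $\delta_1\ge0$, so
\[
\Delta\le K(\tfrac12)\le\tfrac14\big(\sqrt2-1-\tfrac12\log2-\tfrac18\log^22\big)<0.001896.
\]
Thus Proposition \ref{prop:void} applies. Complementing $f$ if necessary, we obtain $h=\one_{N=0}$ of mean $q=e^{-\lambda}$, where $0.4347\le q\le0.575$ and $0.55\le\lambda\le0.833$. We write $D=\E|f-h|$, and note that $\ip h{\Gamma h}=K(q)$ by \eqref{eq:void}.

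The plan is to linearise the right side of \eqref{eq:interp} at $h$. The resulting functional has small coefficients where $N\le3$. Its coefficients grow quadratically in $N$, but for $N\ge4$ they will be absorbed by the term $A\delta_1$.

\subsection{The coefficients}
Write $e^{\lambda\sigma}(1-\sigma)^n=\sum_dh_d(n)\sigma^d$, so that $h^{=d}=q\,h_d(N)$ by \eqref{eq:void}. For $n\ge2$ put $b_n=\sum_{d}\gamma_d(h_d(1)-h_d(n))$.

\begin{lem}\label{lem:b}
We have $b_2,b_3\le0$. For $n\ge4$ we have $b_n\le A(n-3.64)$ and
\[
b_n\le\bar b_n:=(\tfrac12-2^{-n})e^{\lambda/2}+\tfrac18(n-1)(n-4-2\lambda).
\]
\end{lem}

\begin{proof}
We have $\sum_d(h_d(1)-h_d(n))\sigma^d=\sigma\psi(\sigma)$, where $\psi(\sigma)=e^{\lambda\sigma}\sum_{j=1}^{n-1}y^j$ and $y=1-\sigma$. Put $\chi(\sigma)=(\psi(\sigma)-\psi(0))/\sigma$. The definition of $\gamma_d$ gives
\begin{equation}\label{eq:b}
b_n=\frac{\chi(\frac12)-\chi(\rho)}4=A\Big(\psi(0)-\psi(\tfrac12)+\frac12\cdot\frac{\psi(\frac12)-\psi(\rho)}{\frac12-\rho}\Big).
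\end{equation}
We consider $\sigma\in[0,\frac12]$ and use
\[
(e^{\lambda\sigma}y^j)''=e^{\lambda\sigma}y^{j-2}\big(j(j-1)-2\lambda jy+\lambda^2y^2\big).
\]

For $n=2$ the function $\psi$ is concave, so $\chi$ is decreasing and $b_2\le0$.

For $n=3$ the sign of $\psi''$ is that of $2-2\lambda-4\lambda y+\lambda^2(y+y^2)$, which increases with $\sigma$. The function $\sigma^2\chi'(\sigma)$ vanishes at $0$ and has derivative $\sigma\psi''$, so its maximum on $[0,\frac12]$ is at an endpoint. Its value at $\frac12$ is $2-e^{\lambda/2}(\frac74-\frac38\lambda)$, which is negative for $\lambda\in[0.55,0.84]$. Again $\chi$ is decreasing, and $b_3\le0$.

For $n\ge4$ we claim that $\psi$ is convex. Each term with $j\ge4$ is convex. The second derivative of the sum of the first three has the sign of
\[
2+6y-2\lambda(1+2y+3y^2)+\lambda^2(y+y^2+y^3).
\]
This is concave in $y$, and is positive at $y=\frac12$ and at $y=1$ for $\lambda\le0.84$, which proves the claim. By convexity, \eqref{eq:b} gives $b_n\le(\chi(\frac12)-\psi'(0))/4=\bar b_n$, and also
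\[
\frac{b_n}A\le n-1-\psi(\tfrac12)+\tfrac12\psi'(\tfrac12)=n-1-e^{\lambda/2}\sum_{j=1}^{n-1}2^{-j}\Big(1+j-\frac\lambda2\Big).
\]
The subtracted sum, with its prefactor, is at least $e^{\lambda/2}(\frac94-\frac7{16}\lambda)\ge2.64$.
\end{proof}

\begin{lem}\label{lem:tail}
We have $2q\,\E[f\,b_N\one_{N\ge4}]-A\delta_1\le\tau D$, where $\tau=0.0061$ if $q\ge\frac12$ and $\tau=0.0086$ otherwise.
\end{lem}

\begin{proof}
Let $Y=(f-h)^{=1}$, so that $\|Y\|_2^2\le D$ and $f^{=1}=q(\lambda-N)+Y$. Put $\lambda'=\lambda+0.097/q$ and $y_n=q(n-\lambda')$. Then $\lambda'-\lambda\le0.224$, $\lambda'\le1.06$ and $-f^{=1}-0.097=y_N-Y$.

Let $r=f\,\one_{N\ge4}\one_{Y<y_N}$. By Lemma \ref{lem:one} applied to $f-r$,
\[
W_1(f)-2\ip r{f^{=1}}\le W_1(f-r)\le\pi_1+0.194\,\E r.
\]
In other words, $\delta_1\ge2\E[f\,\one_{N\ge4}(y_N-Y)_+]$. So the quantity to be bounded is at most
\begin{equation}\label{eq:tail}
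2\sum_{n\ge4}\E\big[\one_{N=n}\big(qb_n-A(y_n-Y)_+\big)_+\big].
\end{equation}

Fix $n\ge4$ with $b_n>0$, and let $z_n=y_n-qb_n/A$. Lemma \ref{lem:b} gives $z_n\ge q(3.64-\lambda')>0$. The function of $Y$ in \eqref{eq:tail} is $\min(qb_n,A(Y-z_n)_+)$. If $y_n\le2z_n$, its ratio to $Y^2$ is at most $qb_n/y_n^2$. Otherwise the ratio is at most $A/(4z_n)\le qb_n/(2z_ny_n)$. Since $y_n/(2z_n)\le(n-1)/5$, in both cases
\[
\big(qb_n-A(y_n-Y)_+\big)_+\le m_n\,q\,\bar b_n\,Y^2/y_n^2,\qquad m_n:=\max(1,(n-1)/5).
\]

Next, $Y$ is a linear function. Decompose it orthogonally as $Y_1+Y_2+\zeta(N-\lambda)$, where $Y_1$ depends only on the coordinates outside $B$, and $Y_2=\sum_{j\in B}\zeta_jx_j$ with $\sum_{j\in B}\nu_j\zeta_j=0$. Then
\[
\E[Y^2\mid N=n]=\|Y_1\|_2^2+\frac n\lambda\|Y_2\|_2^2+\zeta^2(n-\lambda)^2\le\frac{(n-\lambda)^2}\lambda\|Y\|_2^2.
\]
As $\Pr(N=n)=q\lambda^n/n!$ and $(n-\lambda)^2/(n-\lambda')^2\le1.16$, we find that \eqref{eq:tail} is at most
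\[
2.32\,D\sum_{n\ge4}m_n\frac{\lambda^{n-1}\bar b_n}{n!}.
\]

It remains to bound this sum for $\lambda\in[0.55,0.84]$. The function $\bar b_4$ is convex in $\lambda$, so checking the endpoints gives $\bar b_4\le0.4056-0.44\lambda$. Hence $\lambda^3\bar b_4\le0.0336$, and the term $n=4$ is at most $0.0014$. For $n\ge5$ we have $\bar b_n\ge0.37>\lambda/4$ and $d\bar b_n/d\lambda\ge-(n-1)/4$, so $\lambda^{n-1}\bar b_n$ increases with $\lambda$. Upper bounds for these terms are as follows.
\[
\begin{array}{c|cccc}
 & n=5 & n=6 & n=7 & \text{all }n\ge8\\ \hline
\lambda=\log2 & 0.00091 & 0.00024 & 0.000051 & 0.00001\\
\lambda=0.84 & 0.00155 & 0.00055 & 0.000146 & 0.00004
\end{array}
\]
The whole sum is thus at most $0.00262$ when $q\ge\frac12$, and at most $0.0037$ in general.
\end{proof}

\subsection{The linearised estimate}
Put
\[
\Lambda=K(\tfrac12)-K(q)-2\ip{\Gamma h}{f-h}-A\delta_1.
\]

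\begin{lem}\label{lem:lin}
If $q\ge\frac12$ then $\Lambda\le0.0246\,D$. If $q\le\frac12$ then $2q\Lambda\le0.0292\,D$.
\end{lem}

\begin{proof}
Write $l=\log(1/z)$. The second derivative of $z^2l^d/d!$ in $z$ is
\[
\frac{2l^d}{d!}-\frac{3l^{d-1}}{(d-1)!}+\frac{l^{d-2}}{(d-2)!}.
\]
For $l\in[0.55,0.84]$ this is at most $0.16$ when $d=3$, and at most its last term when $d\ge4$. So $K''(z)\le0.02+\frac14(e^{l/2}-1-\frac l2)$. This bound is below $0.037$ on $[0.5,0.575]$ and below $0.0455$ on $[0.4347,0.5]$. Since $\E[f-h]=\frac12-q$ has absolute value at most $D$, Taylor's theorem gives
\[
K(\tfrac12)-K(q)\le K'(q)\,\E[f-h]+0.0015\,D.
\]

We have $h_d(0)=\lambda^d/d!$ and $h_d(1)=\lambda^d/d!-\lambda^{d-1}/(d-1)!$, so $K'(q)=q\sum_d\gamma_d(h_d(0)+h_d(1))$. Thus the function $K'(q)-2\Gamma h$ equals $-\omega$ when $N=0$, equals $\omega$ when $N=1$, and equals $\omega+2qb_N$ when $N\ge2$. Here
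\[
\omega=q\sum_{d\ge3}\gamma_d\frac{\lambda^{d-1}}{(d-1)!}\le\bar\omega:=\frac q2\Big(e^{\lambda/2}-1-\frac\lambda2\Big).
\]
Now $f-h\le0$ when $N=0$, and $f-h=f\ge0$ otherwise. By Lemmas \ref{lem:b} and \ref{lem:tail},
\[
\Lambda\le(0.0015+\bar\omega+\tau)D.
\]
Both $\bar\omega$ and $2q\bar\omega$ increase with $\lambda$ on $[0,1]$. So $\bar\omega\le0.017$ when $q\ge\frac12$, and $2q\bar\omega\le0.0191$ in all cases. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bal} for $\rho<\frac12$]
For $\theta\in[0,1]$ we have $\ip{f-\theta h}{\Gamma(f-\theta h)}\ge0$. Substituting this in \eqref{eq:interp} and using $\delta_1\ge0$, we obtain
\begin{equation}\label{eq:theta}
\Delta\le\theta\Lambda+(1-\theta)^2K(\tfrac12)+\theta(1-\theta)\big(K(\tfrac12)-K(q)\big).
\end{equation}

If $q\ge\frac12$, take $\theta=1$. Lemma \ref{lem:lin} and Proposition \ref{prop:void} give $\Delta\le0.0246\cdot39.6\,\Delta\le0.98\Delta$, so $\Delta=0$.

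If $q<\frac12$, the same results give $\Lambda\le0.0292\cdot39.6\,\Delta\le1.1564\,\Delta$. The function $K$ is decreasing on $[q,\frac12]$, because $2\lambda<3$. So \eqref{eq:theta} with $\theta=\frac23$ gives $\Delta\le0.771\Delta+0.001896/9$, whence $\Delta\le0.00092$. The second bound in Proposition \ref{prop:void} now applies, and $\theta=1$ gives $\Delta\le0.0292\cdot32\,\Delta\le0.94\Delta$. Again $\Delta=0$.
\end{proof}

\section{Correlation above one half}\label{sec:high}

We now complete the proof of Theorem \ref{thm:bal}. We reveal half of the process and apply the theorem, at a smaller correlation, to the other half. Revealing the input gradually in this way is the idea behind Eldan's proof of Borell's theorem \cite{Eld}.

\begin{proof}[Proof of Theorem \ref{thm:bal} for $\rho>\frac12$]
We use induction on the least $j$ with $\rho\le1-2^{-j}$. Thus we may assume \eqref{eq:all} at correlation $\sigma=2\rho-1$. As before, it suffices to show that $\Delta=0$.

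First we show that $\Delta$ is small. For $d\ge1$ put
\[
\gamma'_d=2^{-d}-\frac{\rho^d-(2\rho^2-\rho)}{4\rho(1-\rho)}.
\]
Then $\gamma'_1=\gamma'_2=0$. For $d\ge3$ we have $\gamma'_d=2^{-d}+\frac14(\rho+\dots+\rho^{d-2}-1)$, which lies between $0$ and $2^{-d}+\frac{d-3}4$. By hypothesis $\sum_d\rho^d\delta_d\le0$, and also $\sum_d\delta_d=\frac14-\mathrm{Var}f\ge0$. Therefore
\[
\Delta\le\sum_d\gamma'_d\delta_d\le\sum_{d\ge1}\Big(2^{-d}+\frac{d-3}4\Big)\pi_d=\frac14\Big(\sqrt2-1+\frac{2\log2-3}4\Big)<0.0027.
\]
After complementing if necessary, Proposition \ref{prop:AK}(1) applies to $G(x,y)=f(x+y)$.

Define $r\colon[0,1]\to\R$ by $V_\sigma(z)=z-(1-\sigma)\big(z(1-z)+r(z)\big)$. Then $r(z)=r(1-z)$, and for $z\ge\frac12$ we have
\[
r(z)=\frac{z-z^{2-\sigma}}{1-\sigma}-z(1-z),\qquad r''(z)=2-(2-\sigma)z^{-\sigma}.
\]
On $[\frac12,1]$ the derivative $r'$ is convex. It vanishes at $1$, and it is non-positive at $\frac12$ because $2-\sigma\ge2^{1-\sigma}$. So $r$ decreases to $r(1)=0$ on this interval. Moreover $r$ is convex on $[c,1]$, as $(2-\sigma)2^{\sigma/2}\le2$. The inequalities
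\[
c^{1-\sigma}\log\tfrac1c\le\frac{1-c^{1-\sigma}}{1-\sigma}\le\log\tfrac1c
\]
give $r(c)\le c\log\frac1c-c(1-c)<0.038$ and $-r'(c)\le2-2c-\log\frac1c<0.24$. It follows that $r\ge0$ everywhere, and that $r(z)\ge r(c)-0.24(z-c)_+$ for $z\ge1-c$. By Proposition \ref{prop:AK}(1),
\[
\E\,r(g)\ge u\,r(c)-0.24\int_U(g-c)_+\ge c\,r(c)-0.95\,\Delta.
\]
We also have $\E[g(1-g)]=c^2(1-c)+\Delta$.

If $x$ has intensity $\nu/2$ and $(y,y')$ is an independent $\sigma$-correlated pair of intensity $\nu/2$, then $(x+y,x+y')$ is a $\rho$-correlated pair. Applying \eqref{eq:all} to each function $f(x+\cdot)$, we get
\[
\Stab_\rho(f)\le\E\,V_\sigma(g)\le c\,V_\sigma(c)-0.05(1-\sigma)\Delta.
\]
Since $c\,V_\sigma(c)=2^{\rho-2}$, our hypothesis forces $\Delta=0$.
\end{proof}

\section{Deduction of the main theorems}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The cases $\rho\in\{0,1\}$ are trivial. The function $f$ is an $L^2$ limit of its conditional expectations given the numbers of points in finitely many disjoint sets of finite measure. These have the same mean as $f$ and satisfy \eqref{eq:all}. As $\Stab_\rho$ is continuous on $L^2$, the theorem follows.
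\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Give each coordinate of $\N^n$ intensity $\log\frac1{1-p}$, so that the bits $\one_{x_j>0}$ have law $\mu_p$. Under Poisson noise of correlation $\tilde\rho$, two corresponding bits both vanish with probability $(1-p)^{2-\tilde\rho}=(1-p)(1-(1-\rho)p)$. They therefore form a $\rho$-correlated pair. The lift of $f$ to $\N^n$ thus has the same mean as $f$, and its stability at $\tilde\rho$ is $\Stab_\rho(f)$. The inequality follows from \eqref{eq:all}. It is attained by $\OR_m$, since $1-\OR_m$ lifts to a void indicator.

Suppose that equality holds and $\mu_p(f)=\mu_p(\OR_m)$. If the mean is $\frac12$, apply Theorem \ref{thm:bal} directly. Otherwise apply it to the product $F$ of the lift of $1-f$ with $\one_{x_{n+1}=0}$, as in the derivation of \eqref{eq:all}. As $F$ vanishes when all coordinates are positive, $1-F$ is not a void indicator. Hence $F$ is one, and $f$ is an OR function. Its mean determines the number of variables.
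\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
For $S\subset[n]$ with $|S|\le k$, let $a(S)$ be the density of $\mathcal A$ among the $k$-sets containing $S$. For $|S|>k$ put $a(S)=a$. Let $M_t$ be the average of $a(S)^2$ over all $t$-sets $S$. By Jensen's inequality $M_0\le\dots\le M_k=a$.

Put $\eps=4(k/n+\sqrt{(\log k)/k})$. We must show that $M_t\le V_{t/k}(a)+O(\eps)$. As $V_\rho(a)$ is $1$-Lipschitz in $\rho$ and $V_1(a)=a$, we may assume that $\rho:=t/k+3\eps\le1$.

Let $\xi$ be a Poisson process on $[n]$ with uniform intensity of total mass $(1-\eps)k$, and let $S$ be its support. The function $f(\xi)=a(S)$ has mean $a$. Let $\xi_0$ be obtained by keeping each point of $\xi$ with probability $\rho$, and let $S_0$ be its support. Then $|S_0|$ is binomial, with mean between $t+\eps k$ and $k$. By Chernoff bounds, $t\le|S_0|\le|S|\le k$ with probability $1-O(1/k)$.

Given $\xi_0$ and $|S|$, the set $S$ is a uniformly random superset of $S_0$ of that size. When $|S|\le k$, the conditional mean of $f$ is therefore $a(S_0)$. By \eqref{eq:stab},
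\[
\Stab_\rho(f)=\E[a(S_0)^2]+O(1/k)\ge M_t-O(1/k).
\]
Theorem \ref{thm:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Let $M_t=\E\big[\E[F\mid x_1,\dots,x_t]^2\big]$. We repeat the last proof with $\eps=4\sqrt{(\log k)/k}$ and a Poisson process $\xi$ on $\Omega$ of total mass $(1-\eps)k$, counting points with multiplicity. If $\xi$ has $j\le k$ points, let $f(\xi)$ be the conditional mean of $F$ given that these are its first $j$ inputs. Otherwise let $f(\xi)=\E F$. The same argument gives $M_t\le V_{t/k}(\E F)+O(\eps)$ for all $t$. Finally $\Stab_\rho(F)=\E M_T$, where $T\sim\mathrm{Bin}(k,\rho)$, and $\E|T/k-\rho|\le k^{-1/2}$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:hyp} is asymptotic in $k$ as well as in $n$. We expect that the term $\sqrt{(\log k)/k}$ can be removed, so that cliques and their complements are asymptotically optimal for every fixed pair $t<k$. When $t$ divides $k$ this follows from Theorem \ref{thm:input} by grouping the coordinates into blocks of size $t$.

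It would be interesting to replace symmetry in Theorem \ref{thm:sym} by the assumption that all influences are small. Our argument does not give this. In particular, over unrestricted alphabets that assumption need not survive revealing half of the coordinates, as we do in Section \ref{sec:high}.

Finally, we used Theorem \ref{thm:input} only through the level one bound in Lemma \ref{lem:one}. Conversely, that bound follows from Theorem \ref{thm:main} by differentiating at $\rho=0$. A direct proof of it would make the present argument independent of \cite{Deg}.

\begin{thebibliography}{99}

\bibitem{AFLP} Y. Aharonov, D. Falkoff, E. Lerner and H. Pendleton, A quantum characterization of classical radiation, \emph{Ann. Physics} 39 (1966), 498--512.

\bibitem{AK} R. Ahlswede and G. O. H. Katona, Graphs with maximal number of adjacent pairs of edges, \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978), 97--120.

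\bibitem{BL} B. Bollob\'as and I. Leader, Set systems with few disjoint pairs, \emph{Combinatorica} 23 (2003), 559--570.

\bibitem{Bor} C. Borell, Geometric bounds on the Ornstein--Uhlenbeck velocity process, \emph{Z. Wahrsch. Verw. Gebiete} 70 (1985), 1--13.

\bibitem{DGS} S. Das, W. Gan and B. Sudakov, The minimum number of disjoint pairs in set systems and related problems, \emph{Combinatorica} 36 (2016), 623--660.

\bibitem{Eld} R. Eldan, A two-sided estimate for the Gaussian noise stability deficit, \emph{Invent. Math.} 201 (2015), 561--624.

\bibitem{Har} L. H. Harper, On a problem of Kleitman and West, \emph{Discrete Math.} 93 (1991), 169--182.

\bibitem{HM} A. W. Harrow and A. Montanaro, Testing product states, quantum Merlin--Arthur games and tensor optimization, \emph{J. ACM} 60 (2013), Article 3.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

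\bibitem{Deg} \emph{Maximizing the sum of squared degrees in every fixed rank}, preprint, arXiv:2612.24469, 2026.

\bibitem{MOO} E. Mossel, R. O'Donnell and K. Oleszkiewicz, Noise stability of functions with low influences: invariance and optimality, \emph{Ann. of Math.} 171 (2010), 295--341.

\bibitem{Par} K. R. Parthasarathy, \emph{An Introduction to Quantum Stochastic Calculus}, Birkh\"auser, 1992.

\bibitem{Wit} H. S. Witsenhausen, On sequences of pairs of dependent random variables, \emph{SIAM J. Appl. Math.} 28 (1975), 100--113.

\bibitem{YT} L. Yu and V. Y. F. Tan, \emph{Common information, noise stability, and their extensions}, arXiv:2211.01788, 2022.

\bibitem{Zen} J. Zeng, \emph{Uniform asymptotics for the Kleitman--West problem}, preprint, arXiv:2611.05162, 2026.

\end{thebibliography}

\end{document}
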